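\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bmo}{{\rm BMO}}
\newcommand{\car}{{\rm Car}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Product BMO as an intersection of dyadic spaces:\\
the exact condition and the sharp constant}
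\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the families of product dyadic grids, finite or
infinite, for which $k$-parameter \bmo\ is the intersection of the
corresponding dyadic spaces. For every finite family we find the best
constant in the associated norm inequality, up to factors depending
only on the dimensions and the number of grids. The dependence on the
number of grids can be removed for $k\le2$, but not for $k\ge3$. For
the $2^k$ grids that Li, Pipher and Ward build from a shift~$\delta$,
the best constant has order $\log^k(1/d(\delta))$, where $d(\delta)$ is
the relative distance from $\delta$ to the dyadic rationals, and their
hypothesis $d(\delta)>0$ is necessary. We also describe product \bmo\
in terms of a single dyadic grid, and give consequences for Hardy
spaces and weights.
\end{abstract}

\section{Introduction}

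Many estimates in harmonic analysis are proved first on a dyadic grid
and then transferred to the continuous setting. For the transfer one
must know which grids to use and how much is lost. We study both
questions for the product space $\bmo$ of Chang and
Fefferman~\cite{CF} on $\R^{n_1}\otimes\cdots\otimes\R^{n_k}$.

Mei~\cite{Mei} showed that one-parameter \bmo\ is the intersection of
dyadic \bmo\ and its translate by $\delta\in(0,1)$, provided that
\[
 d(\delta):=\inf\{\dist(2^m\delta,\Z): m=0,1,2,\dots\}>0 .
\]
Under the same hypothesis, Li, Pipher and Ward~\cite{LPW} proved that
$k$-parameter \bmo\ is the intersection of $2^k$ dyadic product spaces.
For $k=2$ their constant has order $1/d(\delta)$. Their theorem was
extended to spaces of homogeneous type in~\cite{KLPW}. These results
rest on a covering property: each interval or ball lies in a dyadic
cube of comparable size from one of the grids. Conde~\cite{Con} found
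the least number of grids with this property in $\R^n$, and the
property was classified by Anderson, Hu, Jiang, Olson and
Wei~\cite{AHJOW} and by Anderson and Hu~\cite{AH}. For \bmo, the
covering argument gives a sufficient condition and loses a power of
the covering constant. In several parameters it also sums over the
grids, so it does not apply to infinite families.

Let $\G$ be any nonempty family of product dyadic grids, and let
$K(\G)\le\infty$ be the best constant in the inequality
\[
 \|f\|_{\bmo}\le K(\G)\,\|f\|_\G,\qquad
 \|f\|_\G:=\sup_{\D\in\G}\|f\|_\D ,
\]
where $\|f\|_\D$ is the dyadic product \bmo\ norm. For $\B\subset\G$,
let $L_i(\B)$ be one plus the logarithm of the covering constant of
$\B$ for intervals, in the worst coordinate direction of the $i$th
factor. Let $\lambda(\G)$ be the analogous quantity for covering $k$
intervals at once, one from each factor. Precise definitions are in
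Section~\ref{sec:grids}.

We show that $\bmo=\{f:\|f\|_\G<\infty\}$ if and only if
$\lambda(\G)<\infty$ (Theorem~\ref{thm:general}). Our main result,
Theorem~\ref{thm:finite}, is that for every finite family
\begin{equation}\label{eq:main}
 K(\G)\approx\Lambda(\G):=
 \sup_{\B_1,\dots,\B_k\subset\G}\ \inf_{\D\in\G}\
 \prod_{i:\,\D\in\B_i}L_i(\B_i),
\end{equation}
with constants depending only on the dimensions and on $\#\G$. For the
grids of~\cite{LPW} this reads
\[
 K\approx\big(\log(1/d(\delta))\big)^k ;
\]
see Corollary~\ref{cor:LPW}.

Does \eqref{eq:main} hold for all families, with purely dimensional
constants? It does for $k\le2$; in two parameters
$K(\G)\approx\lambda(\G)+L_1(\G)L_2(\G)$ (Theorem~\ref{thm:two}). It
does not for $k\ge3$ (Proposition~\ref{prop:counter}). For infinite
families in three or more parameters we obtain
$\Lambda\lesssim K\lesssim\lambda^k$, but not the exact order of $K$.

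Two tools replace the covering argument. The first,
Theorem~\ref{thm:onegrid}, describes product \bmo\ by one dyadic grid
together with differences of averages over neighbouring cubes. In one
parameter such a description is known; see Abu-Shammala, Shiu and
Torchinsky~\cite{AST} and Abu-Shammala and Torchinsky~\cite{AT}. The
logarithmic growth of the dyadic $H^1$ norm of an atom straddling a
dyadic point is also noted in~\cite{AT}. Our proof uses the telescoping
argument behind Journ\'e's lemma~\cite{J}, a lemma which Pipher and
Ward~\cite{PW} used for the related averaging theorem. The second tool,
Proposition~\ref{prop:levels}, is a decomposition of test functions
adapted to all the grids of a finite family at once.

Section~\ref{sec:grids} contains the definitions and some elementary
estimates, and Section~\ref{sec:onegrid} the description by one grid.
We treat arbitrary families in Section~\ref{sec:general} and finite
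families in Section~\ref{sec:finite}. Section~\ref{sec:hardy} concerns
Hardy spaces and weights.

\section{Dyadic grids and depth}\label{sec:grids}

Intervals have the form $[x,y)$, and $\kappa Q$ is the concentric
dilate of $Q$. Unless we say otherwise, constants depend only on
$n_1,\dots,n_k$.

A \emph{grid} on $\R$ is given by sets $Z_j=t_j+2^j\Z$, $j\in\Z$, with
$Z_{j+1}\subset Z_j$. It consists of the intervals between consecutive
points of each $Z_j$. A grid $\D$ on $\R^n$ consists of the cubes whose
sides belong to given grids $\pi_1\D,\dots,\pi_n\D$ on $\R$. We write
$f_Q$ for the average of $f$ over $Q$, $E_j$ for the operator of
averaging over the cubes of side $2^j$, and
$\Delta_Qf=\chi_Q(E_{j-1}f-E_jf)$ when $\ell(Q)=2^j$.

A \emph{product grid} $\D=\D_1\times\dots\times\D_k$ consists of the
rectangles $R=Q_1\times\dots\times Q_k$ with $Q_i$ in the grid $\D_i$
on $\R^{n_i}$. Put $\Delta_R=\bigotimes_i\Delta_{Q_i}$ and, for
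$f\in L^1_{\rm loc}$,
\begin{equation}\label{eq:norm}
 \|f\|_\D^2:=\sup_{0<|\Om|<\infty}\frac1{|\Om|}
 \sum_{R\in\D,\,R\subset\Om}\|\Delta_Rf\|_2^2,
 \qquad \|f\|_\bmo:=\sup_\D\|f\|_\D .
\end{equation}
By outer regularity, open and measurable sets $\Om$ give the same
supremum. The last supremum is over all product grids, and it is
equivalent to the Chang--Fefferman norm \cite{T,LPW}. For $k=1$ we have
$\|f\|_\D^2=\sup_{Q\in\D}|Q|^{-1}\int_Q|f-f_Q|^2$. For a function of
only some of the $k$ variables, both norms are taken in those
variables. For a scalar they are its absolute value.

\begin{defn}
The \emph{depth} of an interval $I$ in a grid $\D$ on $\R$ is
\[
 N(\D,I):=1+\log_2\inf\{|H|/|I|: I\subset H\in\D\}\in[1,\infty].
\]
For a family $\Hh$ of grids on $\R^n$, let
\[
 L(\Hh):=\max_{1\le\nu\le n}\ \sup_I\ \inf_{\D\in\Hh}N(\pi_\nu\D,I),
\]
so that $L(\emptyset)=\infty$. For families of product grids let
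$L_i(\B):=L(\{\D_i:\D\in\B\})$ and
\[
 \lambda(\G):=\sup\ \inf_{\D\in\G}\ \max_{1\le i\le k}
 N(\pi_{\nu_i}\D_i,I_i),
\]
with the supremum over all directions $\nu_i\le n_i$ and intervals
$I_i$. Finally, $\Lambda(\G)$ is defined in \eqref{eq:main}, an empty
product being~$1$.
\end{defn}

When all $n_i=1$, finiteness of $\lambda(\G)$ is exactly the covering
property for rectangles. In general it tests only one direction in
each factor.

Let $\St$ be the standard grid on $\R$. For $0<\delta<1$, the
translated grid $\St^\delta$ of~\cite{LPW} has $t_j=\delta$ for
$j\le0$, and $t_{2m-1}=t_{2m}=\delta+(4^m-1)/3$ for $m\ge1$.

\begin{prop}\label{prop:geometry}
\begin{enumerate}
\item[\textup{(i)}] $\lambda(\G)\le\Lambda(\G)$ and
 $\prod_iL_i(\G)\le\Lambda(\G)$.
\item[\textup{(ii)}] If $\G$ contains a nonempty product family
 $\Hh_1\times\dots\times\Hh_k$, then for all $\B_i\subset\G$,
 \[
  \inf_{\D\in\G}\prod_{i:\,\D\in\B_i}L_i(\B_i)
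  \le\prod_{i:\,L_i(\B_i)\le L(\Hh_i)}L_i(\B_i).
 \]
 Hence $\Lambda(\Hh_1\times\dots\times\Hh_k)=\prod_iL(\Hh_i)$.
\item[\textup{(iii)}] For two grids on $\R$,
 $L(\{\D,\D'\})=2+\log_2(1/d)$, where
 $d=\inf_j2^{-j}\dist(Z_j,Z_j')$. In particular
 $L(\{\St,\St^\delta\})\approx\log(1/d(\delta))$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $t<\lambda(\G)$, there are $\nu_i,I_i$ for which the families
$\B_i=\{\D\in\G:N(\pi_{\nu_i}\D_i,I_i)\ge t\}$ cover $\G$. As
$L_i(\B_i)\ge t$, we get $\Lambda(\G)\ge t$. For the second inequality
take all $\B_i=\G$.

(ii) If $L_i(\B_i)>L(\Hh_i)$, some $\D_i\in\Hh_i$ is not the $i$th
component of any member of $\B_i$. Choose these components, and choose
the remaining $\D_i\in\Hh_i$ arbitrarily. The last assertion follows
with (i).

(iii) If $d2^{j-1}<|I|\le d2^j$, the interior of $I$ misses $Z_j$ or
$Z_j'$. So $I$ lies in an interval of one of the grids of length
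$2^j<2|I|/d$. Conversely, if $d'>d$, then for some $j$ an interval of
length $d'2^j$ has points of both $Z_j$ and $Z_j'$ in its interior.
Any interval of either grid containing it has length at least
$2^{j+1}$. For $\St$ and $\St^\delta$, the number
$2^{-j}\dist(Z_j,Z_j')$ equals $\dist(2^{-j}\delta,\Z)$ for $j\le0$,
equals $(1-\delta)/2$ for $j=1$, and is at least $1/4$ for $j\ge2$.
Thus $d(\delta)/2\le d\le d(\delta)\le1/2$.
\end{proof}

Let $\D$ be a grid on $\R^n$. A \emph{$\D$-atom} is a function
$\alpha$ supported in some $Q\in\D$, with $|\alpha|\le1/|Q|$ and
$\int\alpha=0$. Let $[\mu]_\D$ be the infimum of $\sum|c_m|$ over all
finite representations $\mu=\sum c_m\alpha_m$ by $\D$-atoms; it is
infinite if there are none. For $S\subset\{1,\dots,k\}$ and bounded,
compactly supported $\mu_i$ on $\R^{n_i}$, write
$\mu_S=\bigotimes_{i\in S}\mu_i$. Then $\pr f{\mu_S}$ denotes the
integral of $f\mu_S$ in the variables of $S$. It is a function of the
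other variables, and equals $f$ if $S=\emptyset$.

\begin{lem}\label{lem:pair}
Let $\D$ be a product grid.
\begin{enumerate}
\item[\textup{(i)}]
 $\|\pr f{\mu_S}\|_\D\le\|f\|_\D\prod_{i\in S}[\mu_i]_{\D_i}$
 whenever the factors on the right are finite.
\item[\textup{(ii)}] If $u$ and $v$ depend on complementary sets of the
 $k$ variables and have finite norms, then
 $\|u\otimes v\|_\D=\|u\|_\D\|v\|_\D$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) It suffices to treat one atom $\alpha$, supported in $Q\in\D_1$.
For a dyadic rectangle $P$ in the other variables, Cauchy--Schwarz and
Parseval give
$\|\Delta_P\pr f\alpha\|_2^2\le|Q|^{-1}\sum_{Q'\subset Q}
\|\Delta_{Q'\times P}f\|_2^2$.
Sum over the $P$ contained in a set $V$, and use $\Om=Q\times V$.

(ii) Product sets give ``$\ge$''. Conversely, let
$\Om_P=\{x:\{x\}\times P\subset\Om\}$ and $\Om^x=\{y:(x,y)\in\Om\}$.
Then
\begin{align*}
 \sum_{R\times P\subset\Om}\|\Delta_Ru\|_2^2\|\Delta_Pv\|_2^2
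 &\le\|u\|_\D^2\sum_P|\Om_P|\,\|\Delta_Pv\|_2^2\\
 &=\|u\|_\D^2\int\sum_{P\subset\Om^x}\|\Delta_Pv\|_2^2\,dx
 \le\|u\|_\D^2\|v\|_\D^2|\Om|.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:cost}
Suppose $\mu$ is supported in a cube in $\R^n$ of side $\kappa2^j$, and
$|\mu|\le\kappa2^{-jn}$. Then for every grid $\D$ and every $h\ge j$,
\[
 [\mu-E_h\mu]_\D\le C_\kappa(1+h-j).
\]
\end{lem}

\begin{proof}
The function $\mu-E_j\mu$ is a sum of boundedly many bounded multiples
of atoms. On each $Q\in\D$ of side $2^{m+1}$, the function
$E_m\mu-E_{m+1}\mu$ has mean zero and is bounded by
$2^{n+1}|Q|^{-1}\int_Q|\mu|$. So
$[E_m\mu-E_{m+1}\mu]_\D\le2^{n+1}\|\mu\|_1$. Sum over $j\le m<h$.
\end{proof}

Let $|I|$ be a power of $2$. A \emph{dipole over $I$ in direction
$\nu$} is a function $\mu$ supported in a cube whose $\nu$th side is
$I$, with $|\mu|\le C|I|^{-n}$ and $\int\mu\,dx_\nu=0$. If $I$ lies in
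an interval of $\pi_\nu\D$ of length $2^h$, then $E_h\mu=0$. Hence
\begin{equation}\label{eq:dipole}
 [\mu]_\D\lesssim N(\pi_\nu\D,I).
\end{equation}
A \emph{jump} is a function $J=(\chi_{Q^+}-\chi_Q)/|Q|$, where
$\ell(Q)$ is a power of $2$ and $Q^+$ is the translate of the cube $Q$
by $\ell(Q)$ in a positive coordinate direction. It is a dipole over
the projection of $Q\cup Q^+$ onto that axis. If $Q\in\D$, we call $J$
a \emph{$\D$-jump}.

\section{Product BMO from one dyadic grid}\label{sec:onegrid}

\begin{thm}\label{thm:onegrid}
For every product grid $\D$ and every $f\in L^1_{\rm loc}$,
\[
 \|f\|_\bmo\approx\max_{S\subset\{1,\dots,k\}}\
 \sup_{J_S}\|\pr f{J_S}\|_\D ,
\]
where each $J_i$ ranges over the $\D_i$-jumps.
\end{thm}

We change the grid in one variable at a time.

\begin{lem}\label{lem:change}
Let $\D,\D'$ be grids on $\R^n$, and let $\E$ be a product grid in the
remaining variables $y$. Suppose that $\|f\|_{\D\times\E}\le1$ and that
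$\|\pr fJ\|_\E\le1$ for all $\D$-jumps $J$. Then
$\|f\|_{\D'\times\E}\le C$.
\end{lem}

\begin{proof}
If no variables remain, take the $y$-space to be one point of mass one,
with $\Delta_P$ the identity. For $P\in\E$ let
$f^P(x)=\Delta_Pf(x,\cdot)$. This function takes values in a
finite-dimensional subspace of $L^2(P)$, whose norm we write as
$|\cdot|$. For a nonnegative sequence $c$ indexed by $\D\times\E$ or
$\D'\times\E$, put
\[
 \|c\|_\car=\sup_\Om\frac1{|\Om|}\sum_{Q\times P\subset\Om}c(Q,P).
\]
The sequence $b(Q,P)=\int|\Delta_Qf^P|^2dx$, $Q\in\D$, has
$\|b\|_\car\le1$.

We need the following fact. Fix $\kappa\ge1$ and $t\in\Z$, and let $Q'$
range over any one grid. Then, uniformly in $t$,
\begin{equation}\label{eq:shift}
 c'(Q',P)=\sum_{\substack{Q\in\D,\ Q\subset\kappa Q'\\
 \ell(Q)=2^t\ell(Q')}}c(Q,P)
 \quad\text{satisfies}\quad\|c'\|_\car\le C_\kappa\|c\|_\car .
\end{equation}
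Indeed, each $Q$ occurs for at most $C_\kappa$ cubes $Q'$. Also the
union of the sets $\kappa Q'\times P$ with $Q'\times P\subset\Om$ has
measure at most $C_\kappa|\Om|$, by the maximal theorem in $x$.

\medskip\noindent\textbf{The jumps form a Carleson sequence.}
Fix a direction $\nu$, and put
\[
 a(Q,P)=a_\nu(Q,P)=|Q|\,\big|(f^P)_{Q^+}-(f^P)_Q\big|^2,\qquad Q\in\D.
\]
We claim that $\|a\|_\car\le C$. By hypothesis,
\begin{equation}\label{eq:slice}
 \sum_{P\subset V}a(Q,P)\le|Q||V|\qquad\text{for all $Q$ and $V$.}
\end{equation}
Given $\Om$, let $V_Q=\{y:Q\times\{y\}\subset\Om\}$ and
$v_j=\sum_{\ell(Q)=2^j}|Q||V_Q|$. The numbers $v_j$ are nonincreasing
and at most $|\Om|$. By \eqref{eq:slice}, each generation of cubes
contributes at most $|\Om|$ to $\sum_{Q\times P\subset\Om}a(Q,P)$. So
the restriction of $a$ to $2^{-m}\le\ell(Q)\le2^m$ has a finite
Carleson norm $A_m$. We bound $A_m$ independently of $m$.

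Let $Q^{(t)}$ be the $t$th ancestor of $Q$, and write
$\widehat Q=Q^{(r)}$, with $r$ to be chosen. The top $r$ generations
contribute at most $r|\Om|$. We divide the other pairs with
$Q\times P\subset\Om$ into two classes.

The first class consists of the pairs with
$|P\cap V_{\widehat Q}|\le|P|/2$. At least half of such a $P$ lies in
$V_Q\setminus V_{\widehat Q}$. By the $L^2$ bound for the strong
maximal function, for fixed $Q$ the union of these $P$ has measure at
most $C_0|V_Q\setminus V_{\widehat Q}|$. By \eqref{eq:slice}, the first
class contributes at most
\[
 C_0\sum_Q|Q|\big(|V_Q|-|V_{\widehat Q}|\big)
 =C_0\sum_j(v_j-v_{j+r})\le C_0r|\Om| .
\]

For a pair in the second class, $\widehat Q\times P$ lies in the set
where the strong maximal function of $\chi_\Om$ in $y$ exceeds $1/2$.
This set has measure at most $C_0|\Om|$, and $C_0$ does not depend
on~$r$. The $r$th ancestor of $Q^+$ is $\widehat Q$ or
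$\widehat Q^{\,+}$. Put $\e_Q=0$ in the first case and $\e_Q=1$ in the
second. Comparing the averages over $Q$ and $Q^+$ with those over their
ancestors gives
\[
 a(Q,P)\le3\e_Q\frac{|Q|}{|\widehat Q|}\,a(\widehat Q,P)
 +3r\sum_{t=1}^r\Big(b\big(Q^{(t)},P\big)+b\big((Q^+)^{(t)},P\big)\Big).
\]
The cubes $Q$ with given $\widehat Q$ and with $\e_Q=1$ fill a
proportion $2^{-r}$ of $\widehat Q$. Using \eqref{eq:shift} for the
terms in $b$, and adding all contributions, we obtain
\[
 A_m\le3C_02^{-r}A_m+C_r .
\]
Choose $r$ with $3C_02^{-r}\le1/2$ and let $m\to\infty$. The claim
follows.

\medskip\noindent\textbf{Passing to $\D'$.}
Let $Q'\in\D'$ have side $2^j$. Expand $f^P$ in the grid $\D$, with
convergence in $L^1_{\rm loc}$:
\[
 f^P=E_jf^P+\sum_{t\ge0}g_t,\qquad
 g_t=\sum_{\ell(Q)=2^{j-t}}\Delta_Qf^P .
\]
The cubes of $\D$ of side $2^j$ that meet $Q'$ form a box inside
$3Q'$, so
\[
 \|\Delta_{Q'}E_jf^P\|_2^2\lesssim\sum_{\nu=1}^n\
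 \sum_{Q\subset3Q',\,\ell(Q)=2^j}a_\nu(Q,P).
\]
Next, $\Delta_{Q'}\Delta_Qf^P=0$ unless $Q$ meets a child of $Q'$
without being contained in it. Such cubes of side $2^{j-t}$ lie in
$3Q'$ and have total measure at most $C2^{-t}|Q'|$. Since
$\|\Delta_{Q'}g\|_2\lesssim|Q'|^{-1/2}\|g\|_1$, Cauchy--Schwarz gives
\[
 \|\Delta_{Q'}g_t\|_2^2\lesssim2^{-t}
 \sum_{Q\subset3Q',\,\ell(Q)=2^{j-t}}b(Q,P).
\]
By \eqref{eq:shift} and Minkowski's inequality,
$\|f\|_{\D'\times\E}\lesssim1+\sum_t2^{-t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onegrid}]
Each jump on $\R^n$ is $2^n$ times an atom for a suitable grid, so
``$\gtrsim$'' follows from Lemma~\ref{lem:pair}. Conversely, suppose
the right side is at most $1$. Given a product grid $\D'$, put
$\D^{(m)}=\D_1'\times\dots\times\D_m'\times\D_{m+1}\times\dots\times\D_k$.
We claim that $\|\pr f{J_S}\|_{\D^{(m)}}\le C$ for all
$S\subset\{m+1,\dots,k\}$ and all $\D_i$-jumps $J_i$. For $m=0$ this is
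the assumption. The step from $m-1$ to $m$ is Lemma~\ref{lem:change},
applied to $\pr f{J_S}$ in the $m$th variable. The case $m=k$ gives
$\|f\|_{\D'}\le C$.
\end{proof}

It will be important that the grid may be chosen after the jumps.

\begin{cor}\label{cor:free}
With $J_i$ ranging over all jumps and $\D$ over all product grids,
\[
 \|f\|_\bmo\lesssim\max_S\ \sup_{J_S}\ \inf_\D\|\pr f{J_S}\|_\D .
\]
\end{cor}

\begin{proof}
Call the right side $W$, and let $Y(S)=\sup_{J_S}\|\pr f{J_S}\|_\bmo$.
Apply Theorem~\ref{thm:onegrid} to $\pr f{J_S}$, with a grid that
nearly attains the infimum. This gives
$Y(S)\lesssim W+\sum_{S'\supsetneq S}Y(S')$. By downward induction,
$Y(\emptyset)\lesssim W$.
\end{proof}

\section{Intersections over arbitrary families}\label{sec:general}

\begin{thm}\label{thm:general}
For every nonempty family $\G$ of product grids,
\[
 \lambda(\G)\le\Lambda(\G)\lesssim K(\G)\lesssim\lambda(\G)^k .
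\]
If $\lambda(\G)=\infty$, there is a real $f\in L^1_{\rm loc}$ with
$\|f\|_\G<\infty$ and $\|f\|_\bmo=\infty$.
\end{thm}

We begin with the test functions for the lower bound. For an integer
$M\ge1$, put
\[
 u_M=\frac1M\sum_{M<j\le2M}\chi_{[2^{-j},2^j)},\qquad
 I_M=[-2^{-2M},2^{-2M}).
\]
For an interval $I$, let $u_{M,I}=u_M\circ\phi$, where $\phi$ is the
increasing affine map of $I$ onto $I_M$.

\begin{lem}\label{lem:test}
We have $3/8\le\|u_{M,I}\|_\bmo\le1$. If $N(\D,I)\ge5M$, then
$\|u_{M,I}\|_\D\lesssim1/M$.
\end{lem}

\begin{proof}
We have $0\le u_M\le1$, with $u_M=0$ on $(-\infty,0)$ and $u_M=1$ on
$[1/4,4)$. So for $1\le t<2$, the average of $u_M$ over $[0,t)$ exceeds
that over $[-t,0)$ by at least $3/4$. Choosing $t$ so that the length
of $\phi^{-1}[-t,t)$ is a power of $2$ gives the first assertion.

The even function $g(x)=u_M(|x|)$ is within $1/M$ of a $1/M$-Lipschitz
function of $\log_2|x|$. Since $\log|x|\in\bmo$, the $L^2$ mean
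oscillation of $g$ on every interval is at most $C/M$. Let $H\in\D$.
If $H\not\supset I$, then on $\phi(H)$ either $u_M=g$ or $u_M=0$. If
$H\supset I$, then $|\phi(H)|\ge2^{3M}$, so the mean of $u_M^2$ over
$\phi(H)$ is at most $2^{-M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first inequality is Proposition~\ref{prop:geometry}(i). For the
last, let $\lambda(\G)<\infty$ and let $J_i$, $i\in S$, be jumps. By
\eqref{eq:dipole} there is $\D\in\G$ with
$[J_i]_{\D_i}\lesssim\lambda(\G)$ for all $i\in S$. Now apply
Lemma~\ref{lem:pair}(i) and Corollary~\ref{cor:free}.

For the middle inequality, fix $\B_i\subset\G$ and numbers
$0<t_i<L_i(\B_i)$. For each $i$ choose $\nu$ and $I$ with
$N(\pi_\nu\D_i,I)\ge t_i$ for all $\D\in\B_i$. Define
$f_i(x)=u_{M,I}(x_\nu)$ on $\R^{n_i}$, where
$M=\max\{1,\lfloor t_i/5\rfloor\}$. Then $\|f_i\|_\bmo\approx1$, and
$\|f_i\|_{\D_i}\lesssim1/t_i$ for $\D\in\B_i$; the latter is trivial if
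$t_i<5$. Testing on $f_1\otimes\dots\otimes f_k$ and using
Lemma~\ref{lem:pair}(ii), we get
\[
 K(\G)\gtrsim\inf_{\D\in\G}\prod_{i:\,\D\in\B_i}t_i .
\]
At most $2^k$ different products occur, so we may let
$t_i\to L_i(\B_i)$.

Finally, let $\lambda(\G)=\infty$. For each $M$ choose $\nu_i,I_i$ with
$\max_iN(\pi_{\nu_i}\D_i,I_i)\ge11M$ for all $\D\in\G$. Whenever
$|I_i|>2^{-5M}$, replace $I_i$ by $2^{6M}I_i$. This lowers depths by at
most $6M$. Now each $I_i$ is of one of two kinds. If
$|I_i|\le2^{-5M}$, then $\|u_{M,I_i}\|_1\le2^{-M}$. If $|I_i|\ge2^M$,
then the steps of $u_{M,I_i}$ have height $1/M$ and are at least
$2^{M-1}$ apart, so $|u_{M,I_i}-u_{M,I_i}(0)|\le1/M$ on
$(-2^{M-2},2^{M-2})$. Subtract this constant in the second case, and
form the tensor product as above. We obtain functions $F_M$ with
\[
 \|F_M\|_\G\lesssim1/M,\qquad\|F_M\|_\bmo\gtrsim1,\qquad
 F_M\to0\ \text{in }L^1_{\rm loc}.
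\]
Choose $M_m$ with $\|F_{M_m}\|_\G+\int_{|x|<m}|F_{M_m}|\le4^{-m}$. For
each real $c\in\ell^\infty$, the series $f_c=\sum_mc_m2^mF_{M_m}$
converges in $L^1_{\rm loc}$, and $\|f_c\|_\G<\infty$. The function
$c\mapsto\|f_c\|_\bmo$ is a supremum of continuous seminorms and is
unbounded on the unit ball. By the uniform boundedness principle, it is
infinite for some $c$.
\end{proof}

\begin{cor}\label{cor:LPW}
Let $0<\delta<1$ and $\G=\{\St,\St^\delta\}^k$. Then
$\bmo(\R\otimes\dots\otimes\R)$ is the intersection of the $2^k$
corresponding dyadic spaces if and only if $d(\delta)>0$. In that case
\[
 K(\G)\approx\big(\log(1/d(\delta))\big)^k ,
\]
with constants depending only on $k$.
\end{cor}

\begin{proof}
With $L=L(\{\St,\St^\delta\})$ we have $\lambda(\G)=L$ and
$\Lambda(\G)=L^k$. Apply Theorem~\ref{thm:general} and
Proposition~\ref{prop:geometry}(iii).
\end{proof}

For $k=1$, Theorem~\ref{thm:general} determines the order of $K(\G)$
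for every family. We turn to two parameters.

\begin{thm}\label{thm:two}
Let $k=2$. For every nonempty family $\G$, finite or infinite,
\[
 K(\G)\approx\Lambda(\G)\approx\lambda(\G)+L_1(\G)L_2(\G).
\]
\end{thm}

\begin{proof}
Write $\lambda=\lambda(\G)$ and $L_i=L_i(\G)$. By
Proposition~\ref{prop:geometry}(i) and Theorem~\ref{thm:general}, we
need only prove $K(\G)\lesssim\lambda+L_1L_2$ when $\lambda<\infty$.
Let $\|f\|_\G\le1$. The terms of Corollary~\ref{cor:free} with
$\#S\le1$ are at most $C\lambda$. It remains to bound
$|\pr f{J_1\otimes J_2}|$.

We make two observations. First, a dipole $\mu$ over $I$ can be
\emph{spread} by any integer $m\ge0$ in any grid $\D$: there is a
dipole $\mu'$ over $2^mI$ with $[\mu-\mu']_\D\lesssim m$. Indeed, if
$|I|=2^j$ and $m\ge1$, take $\mu'=E_{j+m-2}\mu$ and use
Lemma~\ref{lem:cost}. Second, if $N=N(\D,I)<\infty$, then
\begin{equation}\label{eq:dilate}
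 N(\D,2^mI)\le N-m\qquad\text{for }0\le m\le(N-3)_+ .
\end{equation}
To see this when $N>3$, let $H$ be the smallest interval of $\D$
containing $I$. Its midpoint lies in $I$, and $2^m|I|\le|H|/4$. Hence
$2^mI\subset H$.

Let $J_i$ be a jump over $I_i$ in direction $\nu_i$, and put
$N_i(\D)=N(\pi_{\nu_i}\D_i,I_i)$. These depths are integers or
$\infty$. Choose $\D,\D',\D''\in\G$ so that $N_1(\D),N_2(\D)\le\lambda$,
while $\D'$ minimizes $N_1$ and $\D''$ minimizes $N_2$. Then
$N_1(\D')\le L_1$ and $N_2(\D'')\le\min\{L_2,N_2(\D)\}$. Spread $J_1$
by $(N_1(\D)-3)_+$ in $\D_1''$ to get $\mu_1$. Spread $J_2$ by
$(N_2(\D'')-3)_+$ in $\D_2'$ to get $\mu_2$. Write
\[
 J_1\otimes J_2=J_1\otimes(J_2-\mu_2)+(J_1-\mu_1)\otimes\mu_2
 +\mu_1\otimes\mu_2 .
\]
Apply Lemma~\ref{lem:pair}(i) to the three terms in the grids $\D'$,
$\D''$ and $\D$ respectively. By \eqref{eq:dipole} and
\eqref{eq:dilate}, their pairings with $f$ are at most $CL_1L_2$,
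$C\lambda$ and $C\lambda$.
\end{proof}

\section{Intersections over finite families}\label{sec:finite}

\begin{thm}\label{thm:finite}
For every $k$ and every finite nonempty family $\G$ of product grids,
\[
 c\,\Lambda(\G)\le K(\G)\le C\,\Lambda(\G).
\]
Here $c>0$ depends only on $n_1,\dots,n_k$, and $C$ depends only on
these and on $\#\G$.
\end{thm}

The lower bound is part of Theorem~\ref{thm:general}. In the next two
subsections we prove the upper bound, and there constants may depend
on $\#\G$. A \emph{short sum} from a set $X$ is a sum of at most $C$
terms $\pm\mu$ with $\mu\in X$.

\subsection{A one-parameter decomposition}

Here $\G$ is a finite indexed family of grids on $\R^n$, with
repetitions allowed.

\begin{prop}\label{prop:levels}
There are $r\le C$ and sets $X_0=\{0\},X_1,\dots,X_r$ of bounded,
compactly supported functions with the following properties.
\begin{enumerate}
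\item[\textup{(a)}] For $\D\in\G$, every $\D$-jump equals $\mu+\sigma$
 with $\mu\in X_r$ and $[\sigma]_\D\le C$.
\item[\textup{(b)}] For $1\le s\le r$, every element of $X_s$ is a
 short sum of functions $\gamma\in X_s$, each having a label
 $\B\subset\G$ such that
 \begin{enumerate}
 \item[\textup{(b1)}] if $\D\in\B$, then $[\gamma]_\D\le CL(\B)$;
 \item[\textup{(b2)}] if $\D\in\G\setminus\B$, then
  $[\gamma-\beta]_\D\le C$ for some short sum $\beta$ from $X_{s-1}$,
  which may depend on $\D$.
 \end{enumerate}
\end{enumerate}
\end{prop}

The construction uses an auxiliary grid that is far from all the given
ones.

\begin{lem}
There are a grid $\D^*$ on $\R$ and $\eta\ge1/C$ such that
$\dist(Z_j^*,Z_j)\ge\eta2^j$ for all $j$, where $Z_j$ is the endpoint
set of any of the grids $\pi_\nu\D$, $\D\in\G$.
\end{lem}

\begin{proof}
Let $q$ be least with $2^q>6n\,\#\G$. Cut a closed interval of length
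$2^{qm}$ into $2^q$ equal closed pieces. For each grid, at most six
pieces are at distance less than $2^{q(m-1)}$ from $Z_{qm}$. Keep a
piece for which this happens for no grid, and repeat. Starting at
$m=m_0$, we get a point $t$ with $\dist(t,Z_{qm})\ge2^{q(m-1)}$ for all
$m\le m_0$. Hence $\dist(t,Z_j)\ge2^{-2q}2^j$ for all $j\le qm_0$. Let
$m_0\to\infty$ along a subsequence on which $t$ converges modulo $2^j$
for every $j$. The limits define $\D^*$, with $\eta=2^{-2q}$.
\end{proof}

For $I\in\D^*$, write $\widehat I$ for its parent and $I'$ for its
sibling. Let $N(\cdot)$ denote depth in one of the grids $\pi_\nu\D$.
If $|I|=2^j$, then $I$ contains exactly one point $z\in Z_j$, and $z$
is an interior point. Thus $N(I)=1+h-j\ge2$, where $h$ is the least
integer with $z\notin Z_h$ (or $h=\infty$). Since $\widehat I$ contains
only one point of $Z_{j+1}$,
\begin{equation}\label{eq:tree}
 N(I)>2\quad\Longrightarrow\quad
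 N(\widehat I)=N(I)-1\ \text{ and }\ N(I')=2 .
\end{equation}

For $I=[x,x+\ell)\in\D^*$, put
\[
 p_I=(\eta\ell)^{-1}\chi_{[x,x+\eta\ell)},\qquad q_I=p_{I+\ell}-p_I .
\]
A \emph{face} is a pair $F=(Q,U)$, where $Q=I_1\times\dots\times I_n$
is a cube with sides in $\D^*$ and $\emptyset\ne U\subset\{1,\dots,n\}$.
Its parent is $\widehat F=(\widehat I_1\times\dots\times\widehat I_n,U)$.
Define
\[
 \ph_F=\bigotimes_{\nu\in U}q_{I_\nu}\otimes
 \bigotimes_{\nu\notin U}p_{I_\nu},\qquad
 N_\D(F)=\min_{\nu\in U}N(\pi_\nu\D,I_\nu).
\]
By the choice of $\eta$, an interval of $\pi_\nu\D$ that contains
$I_\nu$ also contains the support of $q_{I_\nu}$. So for
$\ell(Q)=\ell=2^j$ and $\D\in\G$, Lemma~\ref{lem:cost} gives
\begin{equation}\label{eq:face}
 E_h\ph_F=0\ \text{ for }h\ge j+N_\D(F)-1,\qquad
 [\ph_F]_\D\le CN_\D(F).
\end{equation}

We next compare $\ph_{\widehat F}$ with $\ph_F$. The former is a signed
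sum of normalized indicators of cubes $v+[0,2\eta\ell)^n$. Each of
these lies in a single cube of side $2\ell$ of every $\D\in\G$. Replace
them by the normalized indicators of $v+[0,\eta\ell)^n$. This subtracts
a function $\rho_F$ with $[\rho_F]_\D\le C$ and $E_{j+1}\rho_F=0$ for
every $\D\in\G$. What remains is
\[
 \bigotimes_{\nu\in U}(q_{I_\nu}+q_{I_\nu'})\otimes
 \bigotimes_{\nu\notin U}(p_{I_\nu}-\e_\nu q_{I_\nu'}),
\]
where $\e_\nu=1$ if $I_\nu'$ lies to the left of $I_\nu$, and
$\e_\nu=0$ otherwise. Expanding, we find
\begin{equation}\label{eq:step}
 \ph_{\widehat F}-\ph_F=\rho_F+
 \sum_{\emptyset\ne V\subset\{1,\dots,n\}}c_V\,\ph_{F^V},
 \qquad c_V\in\{0,\pm1\}.
\end{equation}
Here $F^V=(Q^V,U\cup V)$, and $Q^V$ is obtained from $Q$ by replacing
$I_\nu$ with $I_\nu'$ for $\nu\in V$.

Let $2\le T\le\infty$. Call the step from $F$ to $\widehat F$
\emph{$T$-regular} if $N(\pi_\nu\D,I_\nu')\le T$ for all $\nu\le n$ and
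all $\D\in\G$. In that case $N_\D(F^V)\le T$ for all $V\ne\emptyset$
and all $\D\in\G$. Let $X(T)$ consist of
\begin{enumerate}
\item[(1)] all the functions $\rho_F$;
\item[(2)] the functions $\ph_F$ with $N_\D(F)\le T$ for every
 $\D\in\G$;
\item[(3)] the differences $\ph_{F_m}-\ph_{F_0}$, where $m\le T$,
 $F_{t+1}=\widehat{F_t}$ for $0\le t<m$, and all $m$ steps are
 $T$-regular.
\end{enumerate}
Then
\begin{equation}\label{eq:XT}
 [\mu]_\D\le CT\qquad\text{for all }\mu\in X(T),\ \D\in\G .
\end{equation}
This is clear for (1) and (2). For (3) with $T<\infty$, let $F_0$ have
side $2^j$ and put $h=j+m+\lceil T\rceil$. Then $E_h\mu=0$ by
\eqref{eq:step} and \eqref{eq:face}, and we apply Lemma~\ref{lem:cost}
to $\ph_{F_0}$ and to $\ph_{F_m}$.

\begin{lem}\label{lem:climb}
Suppose $\D\in\G$ and $N_\D(F)\le T<\infty$. Then
$[\ph_F-\beta]_\D\le C$ for some short sum $\beta$ from $X(T)$.
\end{lem}

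\begin{proof}
We use downward induction on $\#U$, where $F=(Q,U)$. Let
$m=N_\D(F)-2$, and let $F=F_0,F_1,\dots,F_m$ be the successive parents.
By \eqref{eq:tree}, $N_\D(F_t)=N_\D(F)-t$. In particular
$[\ph_{F_m}]_\D\le C$.

At most $n\,\#\G$ of these steps fail to be $T$-regular. Indeed,
suppose the sibling of the $\nu$th side of $F_t$ has depth greater than
$T$ in $\pi_\nu\E$, where $\E\in\G$. For $t<t'<m$, repeated use of
\eqref{eq:tree} shows that the $\nu$th side of $F_{t'}$ has depth
greater than $T-(t'-t)>2$ in that grid. Its sibling therefore has
depth~$2$. So each pair $(\E,\nu)$ spoils at most one step.

Cut the chain at the irregular steps. This writes $\ph_{F_m}-\ph_F$ as
a short sum of elements of type (3), plus boundedly many differences
$\ph_{F_{t+1}}-\ph_{F_t}$ with $t<m$. Expand the latter by
\eqref{eq:step}. The terms $\rho_{F_t}$ belong to $X(T)$. If
$V\cap U\ne\emptyset$, then $N_\D(F_t^V)=2$ by \eqref{eq:tree}, because
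$N_\D(F_t)>2$. Hence $[\ph_{F_t^V}]_\D\le C$. If $V\cap U=\emptyset$,
then $\#(U\cup V)>\#U$ and $N_\D(F_t^V)\le N_\D(F_t)\le T$, so the
induction hypothesis applies. This last case does not occur when
$\#U=n$, which starts the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levels}]
Let $2=T_1<\dots<T_r=\infty$ list the numbers $2$ and $\infty$ together
with all values $L(\B)>2$, $\B\subset\G$. Put $X_s=X(T_s)$.

(a) Let $J=(\chi_{Q^+}-\chi_Q)/|Q|$ be a $\D$-jump in direction $\nu$,
with $\ell(Q)=2^j$. The cube $Q$ contains one point $v$ of
$(Z_j^*)^n$, and it contains $v+[0,\eta2^j)^n$. Take
$F=(v+[0,2^j)^n,\{\nu\})$. Then $\ph_F\in X(\infty)$. The function
$J-\ph_F$ is supported in $Q\cup Q^+$, has mean zero on each of these
cubes, and is bounded by $C/|Q|$.

(b) For $s=1$, by \eqref{eq:XT} every element admits the label
$\emptyset$, with $\beta=0$. Let $s\ge2$, and put
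\[
 \B(F)=\{\D\in\G:N_\D(F)>T_{s-1}\}.
\]
Testing on a side $I_\nu$ with $\nu\in U$ gives $L(\B(F))>T_{s-1}$,
since $\G$ is finite. By the choice of the numbers $T_s$, it follows
that $L(\B(F))\ge T_s$. So by \eqref{eq:XT}, condition (b1) holds for
every $\gamma\in X_s$ with any label of the form $\B(F)$. By
Lemma~\ref{lem:climb} with $T=T_{s-1}$, an element $\ph_F$ of type (2)
satisfies (b2) with label $\B(F)$. Likewise, an element
$\ph_{F_m}-\ph_{F_0}$ of type (3) satisfies (b2) with label $\B(F_0)$,
provided $\B(F_m)=\B(F_0)$. The elements $\rho_F$ admit the label
$\emptyset$.

It remains to split a general chain $F_0,\dots,F_m$ of type (3). Let
$t$ be the last index with $\B(F_t)=\B(F_0)$. Split off
$\ph_{F_t}-\ph_{F_0}$. If $t<m$, split off
$\ph_{F_{t+1}}-\ph_{F_t}$ as well, and start again from $F_{t+1}$. No
label is used twice, so there are at most $2^{\#\G}$ rounds. Each
single step that we split off is $T_s$-regular. By \eqref{eq:step}, it
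is a short sum of elements of $X_s$ of types (1) and (2).
\end{proof}

\subsection{The multiparameter estimate}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:finite}]
Assume $\Lambda=\Lambda(\G)<\infty$ and $\|f\|_\G\le1$. Apply
Proposition~\ref{prop:levels} to the family $(\D_i)_{\D\in\G}$ in each
factor, obtaining sets $X^i_0,\dots,X^i_{r_i}$. For a multi-index $s$
with $0\le s_i\le r_i+1$, put $S=\{i:s_i\le r_i\}$ and
\[
 Y(s)=\sup\big\{\|\pr f{\mu_S}\|_\bmo:
 \mu_i\in X^i_{s_i}\text{ for }i\in S\big\}.
\]
Then $Y(s)=0$ if some $s_i=0$, and
$Y(r_1+1,\dots,r_k+1)=\|f\|_\bmo$. Let $Y^-(s)$ be the maximum of
$Y(s')$ over all $s'\ne s$ with $s'\le s$ componentwise. There are
boundedly many multi-indices, so it suffices to prove
\begin{equation}\label{eq:recursion}
 Y(s)\le C\Lambda+CY^-(s)\qquad\text{when all }s_i\ge1 .
\end{equation}

By (b), we need only estimate $\pr f{\gamma_S}$, where
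$\gamma_i\in X^i_{s_i}$ has a label $\B_i$. Put $\B_i=\emptyset$ for
$i\notin S$. By the definition of $\Lambda$, there is $\D\in\G$ with
\[
 \prod_{i:\,\D\in\B_i}L_i(\B_i)\le\Lambda .
\]
For $i\in S$ let $\sigma_i=\gamma_i-\beta_i$, where $\beta_i=0$ if
$\D\in\B_i$, and $\beta_i$ is given by (b2) otherwise. Put
$g=\pr f{\sigma_S}$. By (b1), (b2) and Lemma~\ref{lem:pair}(i),
\[
 \|g\|_\D\le C\Lambda .
\]
Every term in the expansion of $\gamma_S-\sigma_S$ contains a factor
$\beta_i$, which is a short sum from $X^i_{s_i-1}$. Therefore
\[
 \|\pr f{\gamma_S}-g\|_\bmo\le CY^-(s).
\]
If $S=\{1,\dots,k\}$, this proves \eqref{eq:recursion}. Otherwise apply
Theorem~\ref{thm:onegrid} to $g$, in the remaining variables and with
the grid $\D$. Split each jump as in (a), and remove the parts of
bounded atomic norm by Lemma~\ref{lem:pair}(i). We obtain
\[
 \|g\|_\bmo\le C\|g\|_\D+C\max_{\emptyset\ne V\subset S^c}\
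 \sup_{\mu_i\in X^i_{r_i},\,i\in V}\|\pr g{\mu_V}\|_\D .
\]
Now $\pr g{\mu_V}=\pr f{\sigma_S\otimes\mu_V}$. Expanding $\sigma_S$
writes this as a sum of boundedly many terms, each controlled by some
$Y(s')$ with $s'\le s$ and $s_i'=r_i<s_i$ for $i\in V$. So the last
supremum is at most $CY^-(s)$, and \eqref{eq:recursion} follows.
\end{proof}

\subsection{Dependence on the number of grids}

\begin{prop}\label{prop:counter}
Let $k\ge3$ and $n_1=\dots=n_k=1$. For each $r\ge1$ there is a family
$\G$ of at most $Cr$ grids with $\Lambda(\G)\le C2^r$ and
$K(\G)\ge cr2^r$. Here $c$ and $C$ depend only on $k$.
\end{prop}

\begin{proof}
For $M\ge1$ put $p=5M+2$, and let $\St_M$ be the grid with
\[
 t_j=2^j\,\frac{2^{(3M-j)\bmod p}}{2^p-1}.
\]
This is a grid because $t_{j+1}\equiv t_j\pmod{2^j}$. Let
$\A_M=\{\St,\St_M\}$. Proposition~\ref{prop:geometry}(iii), with
$d=1/(2^p-1)$, gives $L(\A_M)\le9M$. Both grids have a point of
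$Z_{3M}$ in the interior of $I_M$. By Lemma~\ref{lem:test},
\begin{equation}\label{eq:AM}
 \|u_{M'}\|_\D\lesssim1/M'\qquad\text{for }\D\in\A_M,\ 1\le M'\le M .
\end{equation}
First let $k=3$. Put $T=2^r$ and
\[
 \G=\big(\{\St\}\times\{\St\}\times\A_1\big)\cup
 \bigcup_{s=0}^r\big(\A_{2^s}\times\A_{2^{r-s}}\times\A_T\big).
\]

To bound $\Lambda(\G)$, fix $\B_1,\B_2,\B_3$ and write
$l_i=L_i(\B_i)$. We apply Proposition~\ref{prop:geometry}(ii) to one of
the product families in $\G$. If $l_1l_2\le162T$, the first of them
gives the bound $9l_1l_2\lesssim T$. Otherwise take the largest
$s\in\{0,\dots,r\}$ with $9\cdot2^s<l_1$, or $s=0$ if there is none.
Then either $s=r$, or $l_1\le18\cdot2^s$ and hence
$l_2>9\cdot2^{r-s}$. For the family with this index $s$, each of the
first two factors is absent or at most $9$, and the third is absent or
at most $9T$. Thus $\Lambda(\G)\lesssim T$.

To bound $K(\G)$ from below, let
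\[
 f=g\otimes u_T,\qquad g=\sum_{t=0}^ru_{2^t}\otimes u_{2^{r-t}} .
\]
The Haar coefficients on $[-1,1)^3$ of the $r+1$ terms of $f$ have the
same sign. By the proof of Lemma~\ref{lem:test},
$\|f\|_\bmo\ge(3/8)^3(r+1)$. For $\D$ in the family with index $s$,
\eqref{eq:AM} and Lemma~\ref{lem:pair}(ii) give
\[
 \|f\|_\D\lesssim\Big(\sum_{t\le s}2^{-t}+\sum_{t>s}2^{t-r}\Big)\frac1T
 \lesssim\frac1T .
\]
For the remaining grids, write
$u_M=M^{-1}\sum_{M<|j|\le2M}\operatorname{sgn}(j)\chi_{[0,2^j)}$. The
ranges $(2^t,2^{t+1}]$ are disjoint, so
\[
 Tg=\sum_{j,j'}\e_{j,j'}\,\chi_{[0,2^j)\times[0,2^{j'})},\qquad
 |\e_{j,j'}|\le1 .
\]
For $I\in\St$, the function $\Delta_I\chi_{[0,2^j)}$ vanishes unless
$I=[0,2^m)$ with $m>j$, and then its modulus on $I$ is $2^{j-m}$. Hence
$|\Delta_R(Tg)|\le1$ if $R=[0,2^m)\times[0,2^{m'})$, and
$\Delta_Rg=0$ for all other $R\in\St\times\St$. The upper right
quarters of these rectangles are disjoint, so
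$\|g\|_{\St\times\St}\le2/T$. Altogether $\|f\|_\G\lesssim1/T$, and
$K(\G)\gtrsim rT$.

For $k>3$, append a factor $\A_1$ to each product family, and a factor
$u_1$ to $f$, in each additional variable. Both estimates change only
by constants.
\end{proof}

\section{Hardy spaces and weights}\label{sec:hardy}

Let $H^1$ be the product Hardy space. Let $H^1_\D$ be the completion of
the finite Haar sums in the norm
$\|(\sum_{R\in\D}|\Delta_Rg|^2)^{1/2}\|_1$. We use the dualities
$(H^1)^*=\bmo$ and $(H^1_\D)^*=\bmo_\D$, and the bounded inclusion
$H^1_\D\subset H^1$, all with dimensional constants
\cite{CF,Ber,T}. Here $\bmo_\D$ carries the norm $\|\cdot\|_\D$.

\begin{cor}
Let $\G$ be finite and nonempty. Then $H^1=\sum_{\D\in\G}H^1_\D$ if and
only if $\lambda(\G)<\infty$. The best constant $K'$ in
\[
 \inf\Big\{\sum_{\D\in\G}\|g_\D\|_{H^1_\D}:g=\sum_{\D\in\G}g_\D\Big\}
 \le K'\|g\|_{H^1}
\]
is comparable to $\Lambda(\G)$, with constants as in
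Theorem~\ref{thm:finite}.
\end{cor}

\begin{proof}
Consider the addition map from the $\ell^1$-sum of the spaces $H^1_\D$
to $H^1$. Its adjoint sends $f\in\bmo$ to a functional whose norm is
comparable to $\|f\|_\G$. A bounded operator between Banach spaces is
onto exactly when its adjoint is bounded below, and the best lifting
constant is the reciprocal of the best lower bound. The test functions
that gave $K(\G)\gtrsim\Lambda(\G)$ belong to \bmo. So the assertions
follow from Theorems~\ref{thm:general} and~\ref{thm:finite}.
\end{proof}

Finally, we show that the hypothesis on $\delta$ is also needed in the
theorems of~\cite{LPW} on doubling, Muckenhoupt and reverse H\"older
weights.

\begin{cor}
Suppose $0<\delta<1$, $d(\delta)=0$ and $1<p<\infty$. There is a weight
on $\R$ that is dyadic doubling, dyadic $A_p$ and dyadic $RH_p$ for
both $\St$ and $\St^\delta$, but is not doubling. In particular it
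belongs to neither $A_p$ nor $RH_p$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:general} there is a real $f\notin\bmo$ with finite
dyadic \bmo\ norm for both grids. Let $q=\max\{p,1/(p-1)\}$. For small
$\e>0$, the dyadic John--Nirenberg inequality bounds the averages of
$\exp(q\e|f-f_I|)$ over all $I\in\St\cup\St^\delta$. So $w=e^{\e f}$
satisfies the three dyadic conditions, and $w_I\approx e^{\e f_I}$ on
these intervals. If $w$ were doubling, $|f_{I^+}-f_I|$ would be bounded
over $I\in\St$. Theorem~\ref{thm:onegrid} would then give $f\in\bmo$, a
contradiction.
\end{proof}

\end{document}
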